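\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Covering dimension without toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the P\'alv\"olgyi--Karasev strengthening of the Knaster--Kuratowski--Mazurkiewicz theorem by counting the labels in a single Sperner labeling. Karasev's covering theorem for simple polytopes follows by a change of coordinates. A second short argument extends the strengthened theorem to all convex polytopes and improves its known analogue for the cube.
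\end{abstract}

\maketitle

\section{Introduction}

A family of sets has \emph{multiplicity at most $k$} if every point belongs to at most $k$ of its members. Two classical results say that a finite closed covering of an $n$-dimensional body with multiplicity at most $n$ has a large member. For the cube, by Lebesgue's theorem, some member meets two opposite facets. For the simplex some member meets all the facets; this goes back to Sperner~\cite{sperner1928} and to Knaster, Kuratowski, and Mazurkiewicz~\cite{kkm1929}, and we call it the KKM theorem.

Following a suggestion of P\'alv\"olgyi, Karasev~\cite{kar2014} strengthened the KKM theorem by describing what remains uncovered when the multiplicity is at most $k\le n$. He gave two proofs. One lifts the sets to the sphere and uses the $\mathbb Z_2$-index and an equivariant deformation. The other lifts them to $\mathbb CP^n$ and uses a refinement lemma of Palais, cup products, and Poincar\'e duality. Other toric varieties gave him similar results for the cube and for simple polytopes. Barali\'c and \v{Z}ivaljevi\'c~\cite{bz2017} extended the cohomological proof to colored polytopes using quasitoric manifolds. We know of no other proofs of the strengthened theorem.

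In this note we prove it by the method that Sperner used for $k=n$ (see~\cite{ivanov2019} for an exposition), adding a rule for labeling the uncovered points. The rule comes from the observation that a set missing a face of codimension $t$ is a union of $t$ sets, each missing a facet. Sober\'on~\cite[Section~5]{sob2026} used this observation in his elementary proof of another result of Karasev, the topological central point theorem; we apply it to the components of the uncovered set.

The whole proof is in Section~\ref{section:kkm}. The later sections treat the cube and other polytopes. Throughout, $n\ge 1$ and $0\le k\le n$, and the results of~\cite{kar2014} are numbered as in its arXiv version.

\section{A KKM type theorem}
\label{section:kkm}

We use the barycentric coordinates $x_0,\ldots,x_n$ on the simplex $\Delta^n$, so a $k$-face is given by the vanishing of $n-k$ coordinates. Here is the strengthened KKM theorem~\cite[Theorem~2.1]{kar2014}:

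\begin{theorem}
\label{kkm}
Let $X_1,\ldots,X_N$ be a family of closed subsets of $\Delta^n$ with multiplicity at most $k$, each of them disjoint from some facet. Then some connected component of $\Delta^n\setminus\bigcup_i X_i$ meets all $k$-faces of $\Delta^n$.
\end{theorem}

The only tool is the following lemma from~\cite{sperner1928}; its usual proof is recalled in Remark~\ref{parity}.

\begin{lemma}[Sperner, 1928]
\label{sperner}
Let every vertex $v$ of a triangulation of $\Delta^n$ be labeled by an index $j\in\{0,\ldots,n\}$ with $v_j>0$. Then some simplex of the triangulation carries all $n+1$ labels.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{kkm}]
Let $X_i$ miss the facet $\{x_{j(i)}=0\}$. Suppose that every component $Z$ of the complement misses a $k$-face $\{x_j=0 \text{ for all } j\in J_Z\}$, where $|J_Z|=n-k$.

By compactness there is $\epsilon>0$ such that every $X_i$ is farther than $\epsilon$ from its facet, and no point of $\Delta^n$ is within distance $2\epsilon$ of $k+1$ of the sets. Triangulate $\Delta^n$ into simplices of diameter less than $\epsilon$ and label every vertex $v$ as follows:
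\begin{enumerate}
\item[(a)] if $\dist(v,X_i)\le\epsilon$ for some $i$, choose one such $i$ and use the label $j(i)$;
\item[(b)] otherwise $v$ lies in a component $Z$; use any label $j\in J_Z$ with $v_j>0$.
\end{enumerate}
In (a) we have $v_{j(i)}>0$ by the choice of $\epsilon$, and in (b) a label exists because $Z$ misses its face. So by Sperner's lemma some simplex $\sigma$ carries $n+1$ labels.

The sets $X_i$ chosen for the vertices of $\sigma$ of type (a) are all within distance $2\epsilon$ of any point of $\sigma$. Hence these vertices carry at most $k$ labels. If $\sigma$ has a vertex of type (b), then $\sigma$ is disjoint from all the $X_i$ and, being connected, lies in a single component $Z$. Hence its vertices of type (b) carry at most $|J_Z|=n-k$ labels. In total $\sigma$ carries at most $k+(n-k)=n$ labels, a contradiction.
\end{proof}

\begin{remark}
\label{parity}
Sperner's lemma is a parity count: the number of fully labeled $n$-simplices is odd, by induction from the trivial case of a point. Indeed, count the pairs $\tau\subset\sigma$, where $\sigma$ is an $n$-simplex and $\tau$ is its facet with the labels $0,\ldots,n-1$. A fully labeled $\sigma$ occurs in one pair, and any other $\sigma$ in zero or two. A simplex $\tau$ with these labels occurs in two pairs, unless it lies on the boundary of $\Delta^n$, and then it occurs in one. The boundary ones are exactly the fully labeled simplices of the facet $\{x_n=0\}$, and their number is odd by the inductive assumption.
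\end{remark}

\section{The fixed point approach}

Now we give an independent argument, somewhat longer, that works for any $n$-dimensional convex polytope $P\subset\mathbb R^n$. The condition on the sets will be the following:

\begin{definition}
A subset $X\subseteq P$ is \emph{small} if some point of $P$ belongs to all the facets that $X$ meets.
\end{definition}

A subset of a simplex is small precisely when it misses a facet, so the next statement contains Theorem~\ref{kkm}.

\begin{theorem}
\label{polytope}
Let $X_1,\ldots,X_N$ be a family of small closed subsets of $P$ with multiplicity at most $k$. Then some connected component of $P\setminus\bigcup_i X_i$ meets all $k$-faces of $P$.
\end{theorem}

We use a standard consequence of Brouwer's theorem that every continuous map $P\to P$ has a fixed point. For constant $h$ it is the surjectivity of face-preserving maps, a familiar tool for Sperner type results on polytopes (see~\cite{dps2002}). The proof is the projection argument known from variational inequalities, compare~\cite{hs1966}.

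\begin{lemma}
\label{coincidence}
If $g,h:P\to P$ are continuous and $g$ maps every face of $P$ to itself, then $g(x)=h(x)$ for some $x\in P$.
\end{lemma}

\begin{proof}
Let $r:\mathbb R^n\to P$ be the nearest point map. Take a fixed point $x$ of the map $y\mapsto r(y+h(y)-g(y))$ and put $u=h(x)-g(x)$. The equality $r(x+u)=x$ means that $x$ lies in the face of $P$ where $\langle u,\cdot\rangle$ is maximal. Then $g(x)$ also lies in this face, and $|u|^2=\langle u,h(x)\rangle-\langle u,g(x)\rangle\le 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polytope}]
Discard the empty sets $X_i$; if no sets remain, there is nothing to prove. Let $a_i\in P$ belong to all the facets that $X_i$ meets. Suppose that every component $Z$ of the complement misses a $k$-face $F(Z)$.

Let $S$ be the union of the affine subspaces $A$ spanned by at most $k$ of the points $a_i$. There are finitely many of them and $\dim A<k$, so in every $k$-face $F$ we may choose a point $p_F\notin S$. Next, choose $o\in P$ so that all the segments $[o,p_F]$ avoid $S$. For $k=n$ take $o=p_P$. For $k<n$ take any point of $P$ outside the affine hulls of the sets $A\cup\{p_F\}$, which have dimension at most $k$.

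Choose $\epsilon>0$ so that every $X_i$ is farther than $2\epsilon$ from the facets it misses, and no point of $P$ is within distance $2\epsilon$ of $k+1$ of the sets. Put $\delta(x)=\min_i\dist(x,X_i)$ and
$$
\phi_0(x)=\max\{0,\delta(x)-\epsilon\},\qquad
\phi_i(x)=\max\{0,2\epsilon-\dist(x,X_i)\}\quad (1\le i\le N).
$$
These functions have no common zero, so we have a continuous map $g:P\to P$,
$$
g(x)=\frac{\phi_0(x)\,x+\sum_{i=1}^N\phi_i(x)\,a_i}{\phi_0(x)+\sum_{i=1}^N\phi_i(x)}.
$$
If $x$ lies in a facet and $\phi_i(x)>0$ with $i\ge 1$, then $X_i$ meets this facet and $a_i$ lies in it. Thus $g$ maps every facet, and hence every face, to itself.

Put $t(x)=\min\{1,\delta(x)/\epsilon\}$. Define $h(x)=o$ on $\bigcup_i X_i$, and
$$
h(x)=(1-t(x))\,o+t(x)\,p_{F(Z)}
$$
on every component $Z$. This map is continuous, since the components are open in $P$ and $|h(x)-o|\le t(x)\operatorname{diam}P$. Its image avoids $S$.

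If $\delta(x)\le\epsilon$, then $g(x)$ is a convex combination of at most $k$ of the points $a_i$, so $g(x)\in S$ and $g(x)\ne h(x)$. If $\delta(x)>\epsilon$ and $x\in Z$, then $h(x)$ lies in the face $F(Z)$. But $g(x)$ does not, because it is a convex combination of points of $P$ in which $x\notin F(Z)$ has positive weight. So $g$ and $h$ never coincide, contrary to Lemma~\ref{coincidence}.
\end{proof}

\begin{remark}
\label{open}
The theorem also holds for any family of small relatively open sets with multiplicity at most $k$. Let $C$ be the complement of their union and let $U_m$ be the open $1/m$-neighborhood of $C$ in $P$ (empty if $C$ is empty). Cover the compact set $P\setminus U_m$ by finitely many closed balls of $P$, each contained in some $X_i$, and assign each ball to one such $i$. The unions $X_i'\subseteq X_i$ of the assigned balls satisfy the hypothesis of Theorem~\ref{polytope}, so a connected set $Z_m\subseteq U_m$ meets all $k$-faces. A subsequence of the closures $\overline{Z_m}$ converges in the Hausdorff metric, and the limit is a connected subset of $C$ meeting all $k$-faces.
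\end{remark}

\section{Lebesgue's theorem}

For the cube $Q^n=[0,1]^n$ we obtain the following, where the case $k=n$ is Lebesgue's theorem:

\begin{theorem}
\label{cube}
Let $\{X_i\}$ be a finite family of closed subsets, or any family of relatively open subsets, of $Q^n$ with multiplicity at most $k$. If no $X_i$ meets two opposite facets, then some connected component of $Q^n\setminus\bigcup_i X_i$ meets all $k$-faces of $Q^n$.
\end{theorem}

\begin{proof}
Facets of the cube, no two of which are opposite, have a common vertex. Hence the sets are small, and Theorem~\ref{polytope} or Remark~\ref{open} applies.
\end{proof}

\begin{remark}
This improves~\cite[Theorem~4.2]{kar2014}, where the component is shown to meet the $2^{n-k}$ faces parallel to some $k$-dimensional coordinate subspace; here it meets all $\binom nk 2^{n-k}$ faces. That statement leaves the topological assumption on the sets implicit. Some assumption is needed, as the partition of $[0,1]$ into $[0,1/2)$ and $[1/2,1]$, or into single points, shows.
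\end{remark}

\section{Further results and problems}

Karasev's common generalization of the KKM and Lebesgue theorems~\cite[Theorem~5.2]{kar2014} was proved with ample divisors on toric orbifolds. In fact it needs nothing beyond Section~\ref{section:kkm}, and $n$ of the facets in it can be prescribed. We regard all the facets not containing a given vertex as one facet; for the cube this is a classical device, compare~\cite{kuhn1960}.

\begin{theorem}
\label{simple}
Let closed sets $X_1,\ldots,X_N$ cover a simple $n$-dimensional polytope $P$ with multiplicity at most $n$, and let $v$ be a vertex of $P$. Then some $X_i$ meets at least $n+1$ facets of $P$, including all the $n$ facets through $v$.
\end{theorem}

\begin{proof}
Let $F_1,\ldots,F_n$ be the facets through $v$ and let $F_0$ be the union of the others. In suitable affine coordinates with the origin at $v$ we have $F_j=P\cap\{x_j=0\}$ for $j\ge 1$ and
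$$
P=\{x : x_1,\ldots,x_n\ge 0,\ \ell(x)\le 1\},
$$
where $\ell$ is the maximum of the linear functions equal to $1$ on the respective other facets. Since $P$ is bounded, $\ell$ is positive on the nonzero vectors of the nonnegative orthant. Therefore the radial map
$$
x\mapsto\frac{\ell(x)}{x_1+\dots+x_n}\,x,\qquad 0\mapsto 0,
$$
is a homeomorphism of $P$ onto the simplex $\{y_1,\ldots,y_n\ge 0,\ \sum_j y_j\le 1\}$, taking $F_0,\ldots,F_n$ onto its facets. If every $X_i$ missed one of $F_0,\ldots,F_n$, then Theorem~\ref{kkm} with $k=n$ would give an uncovered point.
\end{proof}

One may ask what happens for $k<n$, when finitely many closed sets have multiplicity at most $k$ and each of them meets at most $n$ facets of a simple polytope. The same homeomorphism and Theorem~\ref{kkm} show that, for every vertex $v$, some component of the complement meets all $k$-faces through $v$. The component may depend on $v$, as it does for a square cut by its middle line. We do not know a description of all the collections of $k$-faces that must be met by a single component in this situation.

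\end{document}
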